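\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\proto}{\nrightarrow}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ob}{\mathbb{O}\mathsf{b}}
\newcommand{\Loose}{\mathbb{L}\mathsf{oose}}
\newcommand{\Span}{\mathbb{S}\mathsf{pan}}
\newcommand{\Prof}{\mathbb{P}\mathsf{rof}}
\newcommand{\Rel}{\mathbb{R}\mathsf{el}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathrm{Mod}}
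\newcommand{\Inst}{\mathrm{Inst}}
\newcommand{\Dopf}{\mathrm{Dopf}}
\newcommand{\El}{{\textstyle\int}}
\newcommand{\un}[1]{\underline{#1}}

\begin{document}

\title{The elements correspondence beyond sets;\\ Or, where instances are discrete opfibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlson and Patterson proved that the instances of a model of a double theory are equivalent to the discrete opfibrations over it, provided that the model takes values in spans of sets. Both notions make sense in any double category $\E$ with a terminal object and tabulators, but they need not agree there. We determine when they do. With no further hypothesis on $\E$, the correspondence holds for every double theory as soon as it holds for the walking loose arrow, whereas the terminal theory is not a sufficient test. For an equipment with two-dimensional limits, we give necessary and sufficient conditions that mention neither theories nor models. The correspondence holds in internal spans and internal profunctors, and among unit-pure equipments it characterizes the double categories of spans. In any equipment with strong tabulators, instances embed fully faithfully in discrete opfibrations, and we identify the image.
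\end{abstract}

\tableofcontents

\section{Introduction}

In their study of presheaves on lax double functors \cite{CP}, Kevin Carlson and Evan Patterson attached two categories to a model $B$ of a double theory, in the sense of \cite{LP}. One consists of the \emph{instances} of $B$, which generalize copresheaves on a category. The other consists of the \emph{discrete opfibrations} over $B$. Their main theorem \cite[Theorem 5.5]{CP} is an equivalence
\[\Inst(B)\simeq\Dopf(B)\]
for models valued in the double category of sets, functions, and spans.

The definitions are more general than the theorem. Instances can be defined once the semantic double category $\E$ has a terminal object, and discrete opfibrations once it has tabulators. One would like the theorem to hold in that generality, but it does not. In the double category of relations, the terminal model of the terminal theory has two instances, while every set gives a discrete opfibration over it. Our purpose is to find exactly where the theorem holds.

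We first construct a comparison functor $\El$ from instances to discrete opfibrations by a universal property. In an equipment, any equivalence natural in $B$ has to be this one, so nothing is lost by asking only whether $\El$ is an equivalence. When it is, we say that the \emph{elements correspondence} holds. We then prove the following.
\begin{enumerate}
\item In an arbitrary $\E$, the correspondence holds for all double theories if and only if it holds for the walking loose arrow (Theorem \ref{thm:reduction}). The terminal theory cannot replace the walking loose arrow (Example \ref{ex:phantom}).
\item In an equipment with two-dimensional limits, it holds if and only if certain equalizers exist, loose arrows out of the terminal object classify the representable discrete opfibrations, and the tabulator functor satisfies two exactness conditions (Theorem \ref{thm:criterion}).
\item In any equipment with strong tabulators, $\El$ is fully faithful, and its image is detected on the objects of the theory (Theorem \ref{thm:strong}).
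\item A unit-pure equipment satisfies the correspondence if and only if it is the double category of spans in a finitely complete category (Theorem \ref{thm:rigidity}).
\end{enumerate}
The positive results restrict to cartesian theories. For double categories outside the class considered in (2), we have the test (1) and a sufficient condition (Proposition \ref{prop:sufficient}), but we do not give a theory-free criterion that is both necessary and sufficient.

\subsection*{Historical background}

Lawvere \cite{Law} described the category of elements of a set-valued functor as a comprehension, that is, as the value of a right adjoint. This viewpoint underlies the factorization system of Street and Walters \cite{SW} and its generalization by Berger and Kaufmann \cite{BK}. Our definition of $\El$ and the proof of its uniqueness follow Lawvere's idea.

The double-categorical form of comprehension is the tabulator of Grandis and Par\'e \cite{GP}. Niefield \cite{Nie} showed that tabulators give an adjunction between an equipment and the spans in its tight category. Aleiferi \cite{Ale} and Hoshino and Nasu \cite{HN} determined when this adjunction is an equivalence for a cartesian equipment, following the bicategorical theorem of Lack, Walters, and Wood \cite{LWW}. The device of tabulating only those loose arrows that have the terminal object at one end appears in \cite{HN} as a left-sided comprehension scheme. Our characterization of spans uses Niefield's adjunction, but has different hypotheses and assumes no cartesian structure.

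\subsection*{Related work}

Par\'e's double category of elements \cite{Par} has led to several correspondences between presheaves and fibrations, due to Lambert \cite{Lam}, Fr\"ohlich and Moser \cite{FM}, Arkor \cite{Ark}, and Lambert, Myers, and Patterson \cite{LMP}. These concern presheaves on a double category, with values in sets or categories, rather than presheaves on a lax functor with varying codomain. Ruit \cite{Rui} relates tabulators to representable two-sided discrete fibrations, and our Lemma \ref{lem:twodim} is in the same spirit.

For the terminal theory and spans in a finitely complete category, the correspondence is the classical one between internal diagrams and internal discrete opfibrations \cite[B2.5]{Joh}. Its extension to other theories in that setting amounts to internalizing the proof in \cite{CP}. That proof uses the fact that spans compose by pullback, so other semantics require a different argument. Carlson and Patterson raise the question of other semantics in connection with their collage construction \cite[Remark 4.6]{CP}. We do not use collages.

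\subsection*{Contents of the paper}

Section \ref{sec:background} recalls the definitions. Section \ref{sec:elements} constructs the model of elements and proves its uniqueness. Section \ref{sec:main} contains the main theorems, and Section \ref{sec:examples} gives examples, counterexamples, and the characterization of spans. Appendix \ref{app:composites} proves the lemma on composite actions that drives Theorem \ref{thm:reduction}. Appendix \ref{app:twodim} contains our one use of two-dimensional limits.

\section{Background: instances and discrete opfibrations in a double category}\label{sec:background}

We keep the notation of \cite{CP}. Double categories are pseudo, with associators and unitors suppressed. Tight composition $\cdot$ and loose composition $\odot$ are both diagrammatic, with identities $1$ and $\id$ respectively. We abbreviate $1_M\odot\phi$ to $M\odot\phi$. The left and right tight boundaries of a cell are its \define{sides}, and $\E(X,Y)$ is the category of loose arrows $X\proto Y$ and globular cells. Cells are called cartesian or opcartesian with respect to $\E_1\to\E_0\times\E_0$. Opcartesian cells compose, and if $\chi$ and $\chi\cdot\psi$ are opcartesian, then so is $\psi$.

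\emph{Throughout, $\E$ is a double category with a terminal object $I$ and tabulators.} Thus $I$ is terminal in $\E_0$ and $\id_I$ is terminal in $\E_1$. We write $!$ for any arrow or cell into either.

\begin{definition}[Points and lifting cells]
A \define{point} of a loose arrow $M$ at \define{stage} $U$ is a cell $u:\id_U\to M$. For $h:U'\to U$, write $h\cdot u$ for $\id_h\cdot u$. A \define{tabulator} of $M$ is a point $\tau_M$, at a stage $\top M$, such that every point is $h\cdot\tau_M$ for a unique $h$. So $\top$ is right adjoint to $\id:\E_0\to\E_1$.

A cell $\phi:N\to M$ with left side $f:X'\to X$ is \define{lifting} if it exhibits $\top N$ as the pullback $X'\times_X\top M$ of the left side of $\tau_M$ along $f$.

A \define{copresheaf} on $X$ is a loose arrow $H:I\proto X$. The right side $\pi_H:\top H\to X$ of any tabulator of a copresheaf is called a \define{projection}.
\end{definition}

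\begin{definition}[Models and discrete opfibrations]
A (simple) \define{double theory} is a small strict double category $\D$. A \define{model} is a lax double functor $B:\D\to\E$, with laxators $B_{m,n}$ and unitors $B_x$. Models and strict tight transformations form a category $\Mod_\D$. A morphism $p:E\to B$ is a \define{discrete opfibration} if $p_m$ is lifting for every loose arrow $m$ of $\D$ \cite[Definition 5.1]{CP}. These span a full subcategory $\Dopf_\D$ of the arrow category of $\Mod_\D$.
\end{definition}

\begin{definition}[Instances]
An \define{instance} $H$ of $B$ \cite[Definition 3.5]{CP} consists of copresheaves $Hx$ on $Bx$, cells $Hf:Hx\to Hy$ with right side $Bf$ depending functorially on tight arrows $f:x\to y$, and globular cells $Hm:Hx\odot Bm\to Hy$ for loose arrows $m:x\proto y$. These satisfy
\begin{align}
(Hf\odot B\alpha)\cdot Hm'&=Hm\cdot Hg,\tag{I1}\\
(Hx\odot B_{m,n})\cdot H(m\odot n)&=(Hm\odot Bn)\cdot Hn,\tag{I2}\\
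(Hx\odot B_x)\cdot H(\id_x)&=1,\tag{I3}
\end{align}
where $\alpha:m\to m'$ is any cell, with sides $(f,g)$. A \define{morphism} $\mu:H\to H'$ over $\theta:B\to B'$ consists of cells $\mu_x:Hx\to H'x$ with right side $\theta_x$ such that
\[Hf\cdot\mu_y=\mu_x\cdot H'f,\qquad Hm\cdot\mu_y=(\mu_x\odot\theta_m)\cdot H'm.\]
This defines a category $\Inst_\D$.
\end{definition}

Both $\Inst_\D$ and $\Dopf_\D$ lie over $\Mod_\D$, and their fibers at $B$ are the categories $\Inst(B)$ and $\Dopf(B)$ of \cite{CP}. An equivalence over $\Mod_\D$ is what we mean by an equivalence $\Inst(B)\simeq\Dopf(B)$ natural in $B$.

Let $\Ob$ be the terminal theory, whose models are monads in $\E$. Let $\Loose=\{\ell:0\proto1\}$ be the walking loose arrow, whose models are bimodules. All of the notions above restrict along strict double functors between theories. In particular, a model $B$ restricts to a model $B|_x$ of $\Ob$ for each object $x$, and to a model $B|_m$ of $\Loose$ for each loose arrow $m$. Tight arrows and cells of $\D$ give morphisms $B|_f$ and $B|_\alpha$ between these.

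An object $X$ and a loose arrow $M$ of $\E$ determine strict models $\un X$ of $\Ob$ and $\un M$ of $\Loose$. An instance of $\un X$ is a copresheaf on $X$. An instance of $\un M$ is an \define{action}, by which we mean a globular cell $\rho:H\odot M\to K$ with $H$ and $K$ copresheaves. By the unit laws, morphisms $\un N\to B$ correspond to cells $N\to B\ell$.

We recall finally some facts on equipments \cite[Section 4]{Shu}. In an equipment every tight arrow $f$ has a companion $f_*$ and a conjoint $f^*$. Along a pair $(f,g)$ there are a cartesian cell $M(f,g)=f_*\odot M\odot g^*\to M$ and an opcartesian cell $N\to f^*\odot N\odot g_*$. In particular, restriction is a right adjoint, and $\top M(f,g)$ is the pullback of $\top M$ along $f$ and $g$. We write $J_X:I\proto X$ for the conjoint of $!:X\to I$, and $\eta_X:\id_X\to J_X$ for its opcartesian point. The cell $\eta_X\odot M:M\to J_X\odot M$ is opcartesian, and each loose arrow has exactly one cell to $J_X$ with a given right side.

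\section{The model of elements}\label{sec:elements}

In spans of sets, the elements of an action $\rho$ are the triples $(a,\beta,b)$ in which $\beta$ carries $a$ to $b$. We turn this description into a universal property.

\begin{definition}[Elements of an action]
Let $\rho:H\odot M\to K$ be an action and $N:U\proto V$ a loose arrow. An \define{element} of $\rho$ of \define{shape} $N$ is a triple $(a,\beta,b)$, consisting of points $a:\id_U\to H$ and $b:\id_V\to K$ and a cell $\beta:N\to M$ whose sides are the right sides of $a$ and $b$, such that
\begin{equation}\label{eq:element}
(a\odot\beta)\cdot\rho={!}\odot b\ :\ N\to K.
\end{equation}
For a cell $\chi:N'\to N$ with sides $(u,v)$, interchange gives
\begin{equation}\label{eq:pullback}
\chi\cdot(a\odot\beta)=(u\cdot a)\odot(\chi\cdot\beta),\qquad \chi\cdot({!}\odot b)={!}\odot(v\cdot b).
\end{equation}
So $(u\cdot a,\chi\cdot\beta,v\cdot b)$ is again an element, the \define{pullback} along $\chi$. An element is \define{universal} if $a$ and $b$ are tabulators and every element is its pullback along a unique cell.

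We say that $\E$ \define{has elements} if, for every action $\rho$, every choice of tabulators $a$ and $b$ extends to a universal element $(a,\beta,b)$.
\end{definition}

\begin{lemma}[Properties of elements]\label{lem:elements}
\leavevmode
\begin{enumerate}
\item If $(a,\beta,b)$ is universal, then $\beta$ is lifting.
\item If $(a,\beta,b)$ and $(b,\gamma,c)$ are elements of $\rho:H\odot M\to K$ and $\sigma:K\odot M'\to L$, then $(a,\beta\odot\gamma,c)$ is an element of $(\rho\odot M')\cdot\sigma$.
\item An equipment whose categories $\E(X,Y)$ have equalizers has elements.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For shape $\id_U$, equation \eqref{eq:element} simply defines $b$. So points of the universal shape correspond to composable pairs of points of $H$ and $M$.

(2) The required composite is $({!}\odot b\odot\gamma)\cdot\sigma={!}\odot((b\odot\gamma)\cdot\sigma)={!}\odot c$.

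(3) Let $a,b$ be tabulators with right sides $f,g$, and let $r:M(f,g)\to M$ be cartesian. The cells $(a\odot r)\cdot\rho$ and ${!}\odot b$ induce globular cells
\begin{equation}\label{eq:equalizer}
M(f,g)\rightrightarrows K(!,g).
\end{equation}
By \eqref{eq:pullback}, elements of $\rho$ correspond to cells into $M(f,g)$ that equalize this pair. Restriction preserves equalizers, so an equalizer in $\E(\top H,\top K)$ gives a universal element.
\end{proof}

\begin{definition}[Elements of an instance]
Let $H$ be an instance of $B$. An \define{element} $a$ of $H$ \define{along} a morphism $p:E\to B$ consists of points $a_x:\id_{Ex}\to Hx$ with right side $p_x$, such that $a_x\cdot Hf=Ef\cdot a_y$ for each $f:x\to y$ and $(a_x,p_m,a_y)$ is an element of $Hm$ for each $m:x\proto y$. It is \define{universal} if all these triples are universal. We then say that $H$ \define{classifies} $p$.
\end{definition}

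Elements pull back along morphisms of models and push forward along morphisms of instances. For a morphism out of $\un X$ or $\un N$, the conditions at identity loose arrows hold automatically, by (I3).

\begin{proposition}[Model of elements]\label{prop:model}
Let $H$ be an instance of $B$. Suppose given tabulators $a_x$ of the $Hx$ and universal elements $(a_x,p_m,a_y)$ of the $Hm$. Then the $p_m$ are the components of a discrete opfibration $p:E\to B$, along which $a$ is a universal element. For any $q:Z\to B$, pulling back $a$ is a bijection from morphisms $Z\to E$ over $B$ to elements of $H$ along $q$.
\end{proposition}
\begin{proof}
Let $Ex$ be the stage of $a_x$, let $p_x$ be its right side, and let $Em$ be the domain of $p_m$. Define $Ef$ by $Ef\cdot a_y=a_x\cdot Hf$. For a cell $\alpha:m\to m'$ with sides $(f,g)$ and a composable pair $m:x\proto y$, $n:y\proto z$, consider the triples
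\[(a_x\cdot Hf,\ p_m\cdot B\alpha,\ a_y\cdot Hg),\quad (a_x,\ (p_m\odot p_n)\cdot B_{m,n},\ a_z),\quad (a_x,\ \id_{p_x}\cdot B_x,\ a_x).\]
They are elements of $Hm'$, $H(m\odot n)$, and $H(\id_x)$, by (I1), by (I2) with Lemma \ref{lem:elements}(2), and by (I3) respectively. Hence they are pullbacks of the universal elements along unique cells, which we take as $E\alpha$, $E_{m,n}$, and $E_x$. By construction, $p$ commutes with these cells.

A cell into $Em$ is determined by its sides and its composite with $p_m$. Every axiom of a lax functor equates two such cells with the same sides, so it follows for $E$ from the same axiom for $B$. By Lemma \ref{lem:elements}(1), $p$ is a discrete opfibration.

An element $c$ along $q$ determines unique arrows $h_x$ and cells $h_m$ with $c_x=h_x\cdot a_x$ and $q_m=h_m\cdot p_m$. The axioms making $h$ a morphism hold after composition with the $a_x$ and the $p_m$, and therefore hold.
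\end{proof}

We write $\El H$ for the model $E$, or for the morphism $p$. If $\E$ has elements, the last assertion makes $\El$ a functor $\Inst_\D\to\Dopf_\D$ over $\Mod_\D$, with $(\El\mu)_x=\top\mu_x$.

\begin{definition}[Elements correspondence]
The \define{elements correspondence holds for $\D$} in $\E$ if:
\begin{enumerate}
\item[(E1)] for each instance $H$, every choice of tabulators of the $Hx$ extends to a universal element;
\item[(E2)] if $a$ is a universal element of $H$ along $p$, and $c$ is an element of $H'$ along $p\cdot\theta$, then $c=a\cdot\mu$ for a unique $\mu:H\to H'$ over $\theta$;
\item[(E3)] every discrete opfibration is classified by some instance.
\end{enumerate}
\end{definition}

By Proposition \ref{prop:model}, these conditions say that $\El$ is defined, fully faithful, and essentially surjective on each fiber. Thus they say that $\El$ is an equivalence over $\Mod_\D$. Condition (E1) holds for $\Loose$ exactly when $\E$ has elements, and it then holds for every theory.

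In an equipment there is no other candidate for the equivalence, even if one is willing to change the definition of discrete opfibration.

\begin{proposition}[Uniqueness of the correspondence]\label{prop:unique}
Let $\E$ be an equipment. Let $\Phi$ be a fully faithful functor over $\Mod_\D$ from $\Inst_\D$ to the arrow category of $\Mod_\D$, such that each identity $1_Z$ is isomorphic over $Z$ to a value of $\Phi$. If $\E$ has elements, then $\Phi\cong\El$. If $\D=\Loose$, then $\E$ does have elements.
\end{proposition}
\begin{proof}
For a model $Z$, the copresheaves $J_{Zx}$ carry a unique instance structure $J_Z$, which is terminal in $\Inst(Z)$. The hypotheses therefore make $\Phi J_Z$ an isomorphism. The cells $\eta_{Zx}$ and $\eta_{Zx}\odot Zm$ are opcartesian. It follows that composition with the $\eta_{Zx}$ is a bijection from morphisms $J_Z\to H$ over $q$ to elements of $H$ along $q$. Write $\Phi H$ as $p:E\to B$. By full faithfulness, elements of $H$ along $q:Z\to B$ correspond to morphisms $Z\to E$ over $B$, naturally in $Z$ and $H$. The first claim now follows from Proposition \ref{prop:model} and the Yoneda lemma.

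For the second, let the instance be an action $\rho$, and let $Z$ range over the models $\un N$. We obtain an element $(a_0,p_\ell,a_1)$ of $\rho$ of which every element is a unique pullback. Choose tabulators $a,b$ and write $a_0=u\cdot a$, $a_1=v\cdot b$. Let $\chi:E\ell\to N$ be opcartesian with sides $(u,v)$, and factor $p_\ell=\chi\cdot\beta$. Then $(a,\beta,b)$ is an element, because \eqref{eq:element} holds after precomposition with $\chi$.

So $(a,\beta,b)$ is the pullback of $(a_0,p_\ell,a_1)$ along a cell $\chi'$, with sides $(u',v')$ say. Uniqueness gives $\chi\cdot\chi'=1$. Also $u'\cdot u=1$ and $v'\cdot v=1$, since $a$ and $b$ are tabulators. Thus $\chi$ is opcartesian with invertible sides, hence invertible, and $(a,\beta,b)$ is universal.
\end{proof}

\section{The elements correspondence}\label{sec:main}

\subsection{Reduction to the walking loose arrow}

The theory $\Loose$ has no composable pair of nonidentity loose arrows. It is therefore not clear that it can control axiom (I2), which compares two cells out of a threefold composite. That it does is the content of Lemma \ref{lem:composite}, on which the following theorem rests.

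\begin{theorem}[Reduction]\label{thm:reduction}
Let $\E$ be any double category with a terminal object and tabulators. The elements correspondence holds in $\E$ for every double theory if and only if it holds for $\Loose$.
\end{theorem}
\begin{proof}
Assume that it holds for $\Loose$. Then (E1) holds for every theory.

\emph{The terminal theory.} Restriction along $\Loose\to\Ob$ preserves discrete opfibrations and universal elements, and it is undone by restriction to the object $0$. So a problem of type (E2) or (E3) for $\Ob$ can be transferred to $\Loose$, solved there, and restricted back. Distinct solutions of (E2) would remain distinct over $\Loose$. Thus the correspondence holds for $\Ob$.

\emph{Condition (E2) for $\D$.} Let $a$ and $c$ be as in (E2). For each $x$, the case of $\Ob$ gives a unique morphism $\mu_x$ over $\theta|_x$ with $a_x\cdot\mu_x=c_x$. For $f:x\to y$, the cells $Hf\cdot\mu_y$ and $\mu_x\cdot H'f$ are morphisms of instances over $B|_f\cdot\theta|_y$. Both send $a_x$ to $Ef\cdot c_y$, so they are equal. For $m:x\proto y$, the case of $\Loose$ gives a morphism over $\theta|_m$, whose components must be $\mu_x$ and $\mu_y$. Hence $\mu$ is compatible with $Hm$ and $H'm$.

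\emph{Condition (E3) for $\D$.} Let $p:E\to B$ be a discrete opfibration. Classify each $p|_x$ by an instance $Hx$ of $B|_x$, with universal element $a_x$. Take $H(\id_x)$ to be its action, so that (I3) holds. For $f:x\to y$, the point $Ef\cdot a_y$ is an element along $p|_x\cdot B|_f$. So there is a unique morphism $Hf$ over $B|_f$ with $a_x\cdot Hf=Ef\cdot a_y$. Uniqueness makes this functorial in $f$.

For a nonidentity loose arrow $m:x\proto y$, classify $p|_m$. By (E2) for $\Ob$, the two ends of the classifying instance are isomorphic to $Hx$ and $Hy$, compatibly with the universal elements. Transporting its action gives a cell $Hm$ such that $(Hx,Hy,Hm)$ classifies $p|_m$, with universal element $(a_x,a_y)$. The same is true of $H(\id_x)$ by construction.

Let $\alpha:m\to m'$ have sides $(f,g)$. Pull back the universal element for $m'$ along $E|_\alpha$ and apply (E2) for $\Loose$. The result is a morphism over $B|_\alpha$ whose components must be $Hf$ and $Hg$. This gives (I1).

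Finally, for $m:x\proto y$ and $n:y\proto z$ we have $(p_m\odot p_n)\cdot B_{m,n}=E_{m,n}\cdot p_{m\odot n}$. Hence $(a_x,p_m\odot p_n,a_z)$ is an element of the action $(Hx\odot B_{m,n})\cdot H(m\odot n)$. By Lemma \ref{lem:composite}, that action equals $(Hm\odot Bn)\cdot Hn$, which is (I2). So $H$ is an instance classifying $p$.
\end{proof}

When these equivalent conditions hold, we say that $\E$ \define{satisfies the correspondence}. Although instances involve only loose arrows out of $I$, this constrains all the loose arrows of $\E$.

\begin{lemma}[Tabulators are conservative]\label{lem:conservative}
If $\E$ satisfies the correspondence, then:
\begin{enumerate}
\item[\textup{(C)}] a cell $\phi$ is invertible whenever its sides and $\top\phi$ are invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
For such a cell $\phi:N\to M$, the morphism $\un\phi:\un N\to\un M$ is a discrete opfibration. It is also a morphism from itself to $1_{\un M}$ in $\Dopf(\un M)$, and so corresponds to a morphism $\mu$ of instances. The restrictions of $\un\phi$ to the objects $0$ and $1$ are invertible, so $\mu_0$ and $\mu_1$ are invertible by the correspondence for $\Ob$. Hence $\mu$ is invertible, and so is $\phi$.
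\end{proof}

Recall from \cite{CP} that, when $\D$ and $\E$ are cartesian, a model is cartesian if both of its underlying functors preserve finite products. An instance of it is cartesian if $H:\D_0\to\E_1$ preserves them.

\begin{proposition}[Cartesian theories]\label{prop:cartesian}
Let $\E$ be cartesian, have elements, and satisfy \textup{(C)}. An instance $H$ of a cartesian model $B$ is cartesian if and only if $E=\El H$ is cartesian. In particular, the elements correspondence restricts to cartesian instances and cartesian discrete opfibrations.
\end{proposition}
\begin{proof}
The comparison $H(\prod x_i)\to\prod Hx_i$ has invertible sides. The right adjoint $\top$ sends it to the comparison $E(\prod x_i)\to\prod Ex_i$. By (C), $H$ is therefore cartesian exactly when $E$ preserves finite products of objects. In that case the comparison $E(\prod m_i)\to\prod Em_i$ has invertible sides. Its image under $\top$ is invertible as well, because $\top Em=Ex\times_{Bx}\top Bm$ and pullbacks commute with products. Apply (C) again.
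\end{proof}

\subsection{A criterion for equipments}

We begin with a sufficient condition that applies in any double category. Consider the following property.
\begin{enumerate}
\item[(O)] Let $a$ be a tabulator of a copresheaf, let $0\le n\le2$, and let $\phi_1,\dots,\phi_n$ be lifting cells whose right sides are projections. Then $a\odot\phi_1\odot\dots\odot\phi_n$ is opcartesian whenever it is defined.
\end{enumerate}

\begin{proposition}[A sufficient condition]\label{prop:sufficient}
Suppose that $\E$ has elements and satisfies \textup{(C)} and \textup{(O)}. Then for every theory, $\El$ is fully faithful, and a discrete opfibration $p$ is classified if and only if every $p_x$ is a projection.
\end{proposition}
\begin{proof}
Let $a$ and $c$ be as in (E2). Since $a_x$ is opcartesian, there is a unique $\mu_x$ with right side $\theta_x$ and $a_x\cdot\mu_x=c_x$. The two equations required of a morphism can be checked after precomposition with the opcartesian cells $a_x$ and $a_x\odot p_m$. Both sides of the first then become $Ef\cdot c_y$, and both sides of the second become ${!}\odot c_y$.

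The components of a classified morphism are projections by definition. Conversely, let $p:E\to B$ be a discrete opfibration in which $p_x$ is the right side of a tabulator $a_x$ of a copresheaf $Hx$. Using (O), define $Hf$ and $Hm$ by
\[a_x\cdot Hf=Ef\cdot a_y,\qquad (a_x\odot p_m)\cdot Hm={!}\odot a_y.\]
Functoriality in $f$ follows from uniqueness. Precompose (I1), (I2), and (I3) with the opcartesian cells $a_x\odot p_m$, $a_x\odot p_m\odot p_n$, and $a_x$ respectively. We have
\[p_m\cdot B\alpha=E\alpha\cdot p_{m'},\quad (p_m\odot p_n)\cdot B_{m,n}=E_{m,n}\cdot p_{m\odot n},\quad \id_{p_x}\cdot B_x=E_x\cdot p_{\id_x}.\]
By these identities, \eqref{eq:pullback}, and Lemma \ref{lem:elements}(2), both sides of the three axioms become ${!}\odot(a_y\cdot Hg)$, ${!}\odot a_z$, and $a_x$ respectively. So $H$ is an instance, with an element $a$ along $p$.

Form $\El H$ using the tabulators $a_x$. The induced morphism $h:E\to\El H$ is the identity on objects. Each $\top h_m$ is invertible, since both models are discrete opfibrations over $B$. By (C), $h$ is invertible.
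\end{proof}

\begin{lemma}[Condition (O) in an equipment]\label{lem:O}
An equipment satisfies \textup{(O)} if tabulators of copresheaves are opcartesian and the following holds.
\begin{enumerate}
\item[\textup{(P)}] If a cell $\phi$ has left side $1_X$ and right side a projection, and $\top\phi$ is invertible, then $J_X\odot\phi$ is opcartesian.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi:Q\to H$ be opcartesian with sides $(!,f)$, where $f:X'\to X$. Let $\phi:N\to M$ be lifting with sides $(f,g)$, where $g$ is a projection. By induction on $n$, it suffices to show that $\chi\odot\phi$ is opcartesian.

Write $U$ for the source of $Q$. Then $\chi=(\eta_U\odot Q)\cdot\chi'$, where $\chi':G\to H$ is opcartesian and $G=J_U\odot Q$. Since $\eta_U\odot Q\odot N$ is opcartesian, we need only consider $\chi'\odot\phi$.

Let $w:W\to X'$ be the projection of $G$. The tabulator of $G$ is opcartesian, so $G\cong J_W\odot w_*$ and $H\cong J_W\odot w_*\odot f_*$. These isomorphisms identify $\chi'\odot\phi$ with $J_W\odot\phi'$, where
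\[\phi':N(w,1)\to M(w\cdot f,1)\]
is the cell with sides $(1_W,g)$ induced by $\phi$. Its image under $\top$ is $W\times_{X'}\top N\to W\times_X\top M$, which is invertible because $\phi$ is lifting. Now (P) applies.
\end{proof}

To obtain a converse, we ask that limits respect the 2-cells between tight arrows. Let $\K(U,X)$ be the category whose objects are tight arrows $U\to X$ and whose morphisms are points of $\id_X$, composed by $\odot$. A tight arrow $g$ is a \define{representable discrete opfibration} if every $\K(U,g)$ is a discrete opfibration of categories. Equivalently, $\id_g$ is lifting, or $\un g$ is a discrete opfibration of models of $\Ob$.

\begin{definition}[Two-dimensional limits]\label{def:twodim}
We say that $\E$ has \define{two-dimensional limits} if, for every $U$:
\begin{enumerate}
\item $\K(U,-)$ sends those pullbacks that exist in $\E_0$ to pullbacks of categories;
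\item for $M:X\proto Y$ and points $u,v$ of $M$ at stage $U$, whiskering with the sides of $\tau_M$ identifies morphisms $u\to v$ in $\K(U,\top M)$ with pairs of morphisms $\xi$ in $\K(U,X)$ and $\zeta$ in $\K(U,Y)$ such that $u\odot\zeta=\xi\odot v$.
\end{enumerate}
\end{definition}

These are the two-dimensional universal properties of pullbacks and tabulators, as in \cite{GP}, tested on identity loose arrows. We need them only through Lemma \ref{lem:twodim}, which says that the components $p_x$ of a discrete opfibration of models are then representable discrete opfibrations.

\begin{theorem}[Criterion]\label{thm:criterion}
Let $\E$ be an equipment with a terminal object, tabulators, and two-dimensional limits. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The elements correspondence holds for every double theory.
\item[\textup{(ii)}] There is some equivalence $\Inst_{\Loose}\simeq\Dopf_{\Loose}$ over $\Mod_{\Loose}$.
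\item[\textup{(iii)}] $\E$ has elements, and:
\begin{enumerate}
\item[\textup{(a)}] $\top$ reflects invertibility of globular cells;
\item[\textup{(b)}] for each $X$, the functor $H\mapsto\pi_H$ is an equivalence from $\E(I,X)$ to the full subcategory of $\E_0/X$ on the representable discrete opfibrations;
\item[\textup{(c)}] if a cell $\phi$ has left side $1_X$ and right side a representable discrete opfibration, and $\top\phi$ is invertible, then so is $\top(J_X\odot\phi)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
In an equipment, a cell with invertible sides is the composite of a globular cell and an invertible one, so (a) is equivalent to (C). Next, $H\mapsto\pi_H$ has a left adjoint, sending $f:U\to X$ to $J_U\odot f_*$. The counit at $H$ is invertible exactly when $\tau_H$ is opcartesian. The unit at $f$ is invertible exactly when the opcartesian point with sides $(!,f)$ is a tabulator. So (b) is equivalent to:
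\begin{enumerate}
\item[(b$'$)] a point of a copresheaf is a tabulator if and only if it is opcartesian and its right side is a representable discrete opfibration.
\end{enumerate}

Clearly (i) implies (ii). Assume (ii). By Proposition \ref{prop:unique} and Theorem \ref{thm:reduction}, $\E$ satisfies the correspondence, and Lemma \ref{lem:conservative} gives (a). For $\phi$ as in (c), the morphism $\un\phi$ is a discrete opfibration, so Lemma \ref{lem:pushforward} gives (c).

For (b$'$), let $g:X'\to X$ be a representable discrete opfibration, and let $a'$ be the universal element of a copresheaf classifying $\un g$. Every point of a copresheaf at stage $X'$ is an element, so (E2) makes the tabulator $a'$ opcartesian. Any other opcartesian point with sides $(!,g)$ is isomorphic to $a'$, and is therefore a tabulator.

Conversely, let $a$ be a tabulator of a copresheaf $H$ on $X$. Its right side $g$ is the component of the discrete opfibration $\El H\to\un X$, so it is a representable discrete opfibration by Lemma \ref{lem:twodim}. With $a'$ as above, $a=a'\cdot\mu$ for a globular cell $\mu$. Both $a$ and $a'$ are tabulators, so $\top\mu$ is invertible. By (a), $\mu$ is invertible and $a$ is opcartesian. This proves (iii).

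Assume (iii). By (b$'$), tabulators of copresheaves are opcartesian, and the projections are exactly the representable discrete opfibrations. Let $\phi:N\to M$ be as in (P), and let $a$ be a tabulator of $J_X\odot N$. By (c), $a\cdot(J_X\odot\phi)$ is also a tabulator. Both points are then opcartesian, and hence so is $J_X\odot\phi$. Thus (P) holds, and Lemma \ref{lem:O} allows us to apply Proposition \ref{prop:sufficient}. By Lemma \ref{lem:twodim}, the components $p_x$ of every discrete opfibration are projections, so (i) follows.
\end{proof}

Tabulators are \define{strong} if they are all opcartesian. In that case most of the conditions are automatic, and we can describe $\El$ even when it is not an equivalence.

\begin{theorem}[Strong tabulators]\label{thm:strong}
Let $\E$ be an equipment with a terminal object and strong tabulators. Then $\E$ has elements. For every model $B$ of every double theory, $\El$ is an equivalence from $\Inst(B)$ to the full subcategory of $\Dopf(B)$ on those $p$ whose components $p_x$ are projections.

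If $\E$ also has two-dimensional limits, then it satisfies the correspondence if and only if every representable discrete opfibration is a projection.
\end{theorem}
\begin{proof}
Strongness says that cells $N\to M$ correspond to maps of spans $\top N\to\top M$ with the same sides. This gives (C). It also makes $\E(X,Y)$ a full reflective subcategory of the category of spans from $X$ to $Y$ in $\E_0$, the reflection being extension of a loose identity.

To see that $\E$ has elements, it therefore suffices to find an equalizer of \eqref{eq:equalizer} among spans. A point of $M(f,g)$ is a compatible triple $(a',\beta',b')$ of points of $H$, $M$, and $K$. It equalizes the pair exactly when $b'=(a'\odot\beta')\cdot\rho$. So the equalizer is $\top M(f,1)$.

If $\phi:N\to M$ has left side $1_X$ and $\top\phi$ is invertible, then $\tau_N\cdot\phi$ is a tabulator, so $\phi$ is opcartesian. Since $(\eta_X\odot N)\cdot(J_X\odot\phi)=\phi\cdot(\eta_X\odot M)$, so is $J_X\odot\phi$. Thus (P) holds, and the first claim follows from Lemma \ref{lem:O} and Proposition \ref{prop:sufficient}. In the second claim, sufficiency follows from Lemma \ref{lem:twodim}, and necessity from classifying the morphisms $\un g$.
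\end{proof}

\section{Semantic double categories}\label{sec:examples}

\subsection{Examples}

\begin{example}[Spans]\label{ex:spans}
Let $\C$ be a clan \cite{Joy}. Thus $\C$ has a terminal object and a class $\mathcal M$ of arrows that contains the isomorphisms and the arrows to the terminal object and is closed under composition, and pullbacks of arrows in $\mathcal M$ exist and lie in $\mathcal M$. Let $\E$ be the double category of spans with left leg in $\mathcal M$.

The tabulator of a span is its apex, so (C) holds and every arrow is a projection. The universal element of $\rho:H\odot M\to K$ has shape $\top H\leftarrow\top H\times_X\top M\to\top K$, with right leg $\rho$. The cells in (O) are invertible on apexes, hence opcartesian. By Proposition \ref{prop:sufficient}, $\E$ satisfies the correspondence.

This covers $\Span(\C)$ for every finitely complete $\C$. With Proposition \ref{prop:cartesian}, the case of sets recovers \cite[Theorem 5.5]{CP}. It also covers smooth manifolds with $\mathcal M$ the submersions, where $\E$ is not an equipment.
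\end{example}

\begin{example}[Profunctors]
Let $\C$ have finite limits and pullback-stable coequalizers, and let $\Prof(\C)$ be the equipment of internal categories, functors, and profunctors \cite[Section 11]{Shu}. The tabulator of $M$ is its two-sided category of elements, in which a morphism $u\to v$ is a pair $(\xi,\zeta)$ with $u\zeta=\xi v$. For sets, it is immediate that limits are two-dimensional, and that maps of spans between tabulators are the same as equivariant maps. These statements involve only finite limits, so they hold in $\C$ by the Yoneda lemma. A representable discrete opfibration is an internal one, and so is the projection of an internal diagram. By Theorem \ref{thm:strong}, $\Prof(\C)$ satisfies the correspondence. The models here are arbitrary lax functors, not necessarily normal.
\end{example}

\begin{example}[Relations]
For a regular category $\C$, the equipment $\Rel(\C)$ has strong tabulators, and its projections are the monomorphisms. So the instances of any model are equivalent to the discrete opfibrations over it with monic components $p_x$. For sets, a model of $\Ob$ is a preorder and an instance is an upward closed subset. Every discrete preorder is a discrete opfibration over the point, which gives the counterexample in the introduction.
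\end{example}

Conditions (a) and (c) of Theorem \ref{thm:criterion} cannot be replaced by strongness.

\begin{example}[Strong tabulators are not necessary]
Let $\E$ be the equipment of small $\mathsf{Ab}$-enriched categories with a chosen zero object, additive functors preserving it, and bimodules. Tabulators and pullbacks are formed as for ordinary categories and are two-dimensional. Equalizers of bimodules exist, and (a) is clear.

The terminal object is the zero category, so all copresheaves vanish. A representable discrete opfibration has exactly one object over each $x$, namely the target of the lift of $0\to x$, so it is invertible. Hence (b) and (c) hold, and $\E$ satisfies the correspondence.

Now regard abelian groups as bimodules over the ring $\mathbb Z$ with a zero object adjoined. Define $h:\mathbb Z^2\to\mathbb Z$ by $h(k,k)=k$, and $h(k,l)=0$ for $k\ne l$. This function commutes with scalar multiplication, so it induces a map of spans between the tabulators. It is not additive, so tabulators are not strong.
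\end{example}

\subsection{A characterization of spans}

A double category is \define{unit-pure} \cite{Ale} if $\id:\E_0\to\E_1$ is fully faithful. Spans and relations are unit-pure, while profunctors are not.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $\E$ be a unit-pure equipment with a terminal object and tabulators. Then $\E_0$ has finite limits, and $\E$ satisfies the correspondence if and only if $\top:\E\to\Span(\E_0)$ is an equivalence of double categories.
\end{theorem}
\begin{proof}
The tabulator of $\id_Z(f,g)$ is a pullback of $f$ and $g$, so $\E_0$ has finite limits. The categories $\K(U,X)$ are discrete. Hence limits are two-dimensional and every tight arrow is a representable discrete opfibration. If $\top$ is an equivalence, then tabulators are strong and every arrow is a projection, so Theorem \ref{thm:strong} applies.

Conversely, assume the correspondence. By the proof of Theorem \ref{thm:criterion}, conditions (a), (b$'$), and (P) hold. In particular, a point of a copresheaf is a tabulator exactly when it is opcartesian. We extend this to every $M:X\proto Y$.

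Let $\tau_M$ have sides $(s,t)$, and let $\upsilon:\id_{\top M}\to s^*$ be the opcartesian point of the conjoint. Since $s^*=\id_X(1,s)$ and $\E$ is unit-pure, $\upsilon$ is a tabulator. So $\tau_M=\upsilon\cdot\phi$, where $\phi:s^*\to M$ has sides $(1_X,t)$ and $\top\phi$ is invertible. By (P), the point
\[\tau_M\cdot(\eta_X\odot M)=\upsilon\cdot(\eta_X\odot s^*)\cdot(J_X\odot\phi)\]
is opcartesian, hence a tabulator. Therefore $\top(\eta_X\odot M)$ is invertible.

If $u$ is any opcartesian point of $M$, then $u\cdot(\eta_X\odot M)$ is opcartesian, hence a tabulator, and so $u$ is a tabulator. In the other direction, factor $\tau_M$ as an opcartesian point followed by a globular cell $\mu$. That point is a tabulator, so $\top\mu$ is invertible. By (a), $\tau_M$ is opcartesian.

It follows that $\top$ is fully faithful on cells, and that every span is the tabulator of the extension of a loose identity along it. The unitors of $\top$ are invertible by unit-purity. For the laxators, let $M':Y\proto Z$ and let $r:t_*\odot M'\to M'$ be cartesian. Under $M\cong s^*\odot t_*$, the cell $\tau_M\odot r:t_*\odot M'\to M\odot M'$ becomes the opcartesian cell $\upsilon\odot t_*\odot M'$. Precomposing it with the tabulator of $t_*\odot M'$ gives an opcartesian point of $M\odot M'$, hence a tabulator, at stage $\top M\times_Y\top M'$. This is the point that defines the laxator, which is therefore invertible.
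\end{proof}

Our last example shows that $\Ob$ cannot replace $\Loose$ in Theorem \ref{thm:reduction}, even for unit-pure equipments. We adjoin to spans of sets some loose arrows that neither monads nor copresheaves can detect.

\begin{example}[The terminal theory is not enough]\label{ex:phantom}
For a set $X$, let $\mathcal N(X)$ be the category of functors from the poset of subsets of $2\times X$ to abelian groups that vanish on all rectangles $A\times A'$. For a span $S:X\proto Y$ and $\Psi\in\mathcal N(Y)$, define $S\Psi\in\mathcal N(X)$ by sending a relation $R\subseteq 2\times X$ to the value of $\Psi$ at the composite of $R$ with the image of $S$. This is well defined, because the composite of a rectangle with a relation is a rectangle. It is functorial in $S$ and additive in $\Psi$, and $S(S'\Psi)=(S\odot S')\Psi$.

Form a bicategory whose arrows $X\proto Y$ are the pairs $(S,\Psi)$ with $\Psi\in\mathcal N(X)$ such that $S$ is empty or $\Psi=0$. Its 2-cells are pairs of maps, and
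\[(S,\Psi)\odot(S',\Psi')=(S\odot S',\ \Psi\oplus S\Psi').\]
It contains spans as the pairs $(S,0)$, so functions give left adjoints in it. We obtain an equipment $\E$, in which a cell $(S,\Psi)\to(S',\Psi')$ with sides $(f,g)$ is a map of spans together with a map $\Psi\to f_*\Psi'$. This equipment is unit-pure, the singleton is terminal, and $\top(S,\Psi)$ is the apex of $S$.

Since $\mathcal N(1)$ and $\mathcal N(\varnothing)$ are trivial, every copresheaf has $\Psi=0$. So does every monad, whose unit makes $S$ nonempty unless $X$ is empty. Thus models of $\Ob$, their instances, and their universal elements are those in spans of sets, and the correspondence holds for $\Ob$.

However, let $\Psi\in\mathcal N(2)$ take the value $\mathbb Z$ at the diagonal and $0$ elsewhere. The globular cell $(\varnothing,0)\to(\varnothing,\Psi)$ violates (C). So the correspondence fails for $\Loose$.
\end{example}

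\begin{thebibliography}{99}
\bibitem{Ale} E. Aleiferi, \emph{Cartesian double categories with an emphasis on characterizing spans}, PhD thesis, Dalhousie University, 2018. arXiv:1809.06940.
\bibitem{Ark} N. Arkor, \emph{Exponentiable virtual double categories and presheaves for double categories}, 2025. arXiv:2508.11611.
\bibitem{BK} C. Berger and R. M. Kaufmann, \emph{Comprehensive factorisation systems}, Tbilisi Math. J. 10 (2017).
\bibitem{CP} K. Carlson and E. Patterson, \emph{Presheaves on lax double functors; or, instances of models of double theories}, 2025. arXiv:2510.08861.
\bibitem{FM} B. Fr\"ohlich and L. Moser, \emph{Yoneda lemma and representation theorem for double categories}, 2024. arXiv:2402.10640.
\bibitem{GP} M. Grandis and R. Par\'e, \emph{Limits in double categories}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 40 (1999).
\bibitem{HN} K. Hoshino and H. Nasu, \emph{Double categories of relations relative to factorisation systems}, Appl. Categ. Structures 33 (2025). arXiv:2310.19428.
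\bibitem{Joh} P. T. Johnstone, \emph{Sketches of an elephant}, vol. 1, Oxford University Press, 2002.
\bibitem{Joy} A. Joyal, \emph{Notes on clans and tribes}, 2017. arXiv:1710.10238.
\bibitem{LWW} S. Lack, R. F. C. Walters, and R. J. Wood, \emph{Bicategories of spans as cartesian bicategories}, Theory Appl. Categ. 24 (2010).
\bibitem{Lam} M. Lambert, \emph{Discrete double fibrations}, 2021. arXiv:2101.06734.
\bibitem{LMP} M. Lambert, D. J. Myers, and E. Patterson, \emph{Twisted double functors and loosely discrete opfibrations}, 2026. arXiv:2607.06823.
\bibitem{LP} M. Lambert and E. Patterson, \emph{Cartesian double theories: a double-categorical framework for categorical doctrines}, Adv. Math. 444 (2024), 109630.
\bibitem{Law} F. W. Lawvere, \emph{Equality in hyperdoctrines and comprehension schema as an adjoint functor}, Proc. Sympos. Pure Math. 17 (1970).
\bibitem{Nie} S. Niefield, \emph{Span, cospan, and other double categories}, Theory Appl. Categ. 26 (2012).
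\bibitem{Par} R. Par\'e, \emph{Yoneda theory for double categories}, Theory Appl. Categ. 25 (2011).
\bibitem{Rui} J. Ruit, \emph{Formal category theory in $\infty$-equipments II: Lax functors, monoidality and fibrations}, 2024. arXiv:2408.15190.
\bibitem{Shu} M. Shulman, \emph{Framed bicategories and monoidal fibrations}, Theory Appl. Categ. 20 (2008).
\bibitem{SW} R. Street and R. F. C. Walters, \emph{The comprehensive factorization of a functor}, Bull. Amer. Math. Soc. 79 (1973).
\end{thebibliography}

\begin{appendices}

\section{Elements of composite actions}\label{app:composites}

In this appendix we assume the elements correspondence for $\Loose$. By the first step of the proof of Theorem \ref{thm:reduction}, it then holds for $\Ob$. We do not assume that $\E$ is an equipment. The companions and conjoints that we need will be supplied by the correspondence itself.

Let $J_X$ be a copresheaf classifying the identity of $\un X$, with universal element $\eta_X:\id_X\to J_X$. By (E2), every point of a copresheaf at stage $X$ is $\eta_X\cdot\mu$ for a unique cell $\mu$ out of $J_X$. Applying uniqueness to $\eta_X$ itself gives
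\begin{equation}\label{eq:conjoint}
1_{J_X}={!}\odot\eta_X.
\end{equation}
So $J_X$ is a conjoint of $!:X\to I$, in agreement with our notation for equipments. By \eqref{eq:pullback} and \eqref{eq:conjoint}, any cell into $J_X$ with right side $g$ equals ${!}\odot(g\cdot\eta_X)$.

\begin{lemma}[Free instances]\label{lem:pushforward}
Let $M:X\proto Y$, and let $p:E\to\un M$ be a discrete opfibration such that $p|_0$ is the identity of $\un X$. Then $\top(J_X\odot p_\ell)$ is invertible.
\end{lemma}
\begin{proof}
For a model $B$ of $\Loose$ with $B|_0=\un X$, consider the instances $H$ of $B$ equipped with a globular cell $J_X\to H0$. They have an initial object $F_B$. It is given by $F_B0=J_X$ and $F_B1=J_X\odot B\ell$, where $\ell$ acts by the identity and $\id_1$ acts through the laxator $B_{\ell,\id_1}$. Indeed, a cell $\mu_0:J_X\to H0$ extends uniquely to a morphism of instances, with $\mu_1=(\mu_0\odot B\ell)\cdot H\ell$.

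Globular cells $J_X\to H0$ correspond to sections of $\pi_{H0}$. Hence $\El F_B$ is initial in the category $\mathcal S(B)$ of discrete opfibrations over $B$ equipped with a section of their component at $0$.

The morphism $p$, with section $1_X$, is an object of $\mathcal S(\un M)$. By the pasting lemma for pullbacks, $\mathcal S(E)$ is the slice of $\mathcal S(\un M)$ over $p$. An initial object of a slice is initial in the ambient category whenever the latter has an initial object. So the composite $\El F_E\to E\to\un M$ is initial in $\mathcal S(\un M)$.

The cells $1_{J_X}$ and $J_X\odot p_\ell$ form a morphism $F_E\to F_{\un M}$ over $p$. Its image under $\El$ is a morphism between initial objects of $\mathcal S(\un M)$, hence invertible. The component of that image at $1$ is $\top(J_X\odot p_\ell)$.
\end{proof}

\begin{lemma}[Composite actions are determined by elements]\label{lem:composite}
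Let $(a,\beta,b)$ and $(b,\gamma,c)$ be universal elements of $\rho:H\odot M\to K$ and $\sigma:K\odot M'\to L$. If $(a,\beta\odot\gamma,c)$ is an element of an action $\omega:H\odot M\odot M'\to L$, then $\omega$ equals $\omega_0:=(\rho\odot M')\cdot\sigma$.
\end{lemma}
\begin{proof}
We shall use the following principle twice.
\begin{quote}
$(*)$ If a universal element of one action is an element of a parallel action, then the two actions are equal.
\end{quote}
To prove it, regard both actions as instances of the same strict model. The universal element of the first instance is then an element of the second, since the conditions at identity loose arrows are the same for both. Condition (E2) gives a morphism from the first to the second that fixes both tabulators. By (E2) for $\Ob$, its components are identities, which proves $(*)$.

\emph{Step 1: the case $H=J_X$ and $a=\eta_X$.} Let $N$ be the domain of $\beta$. Put $G=J_X\odot M$ and $\lambda=J_X\odot\beta:J_X\odot N\to G$. By \eqref{eq:conjoint} we have $\lambda={!}\odot\eta_X\odot\beta$. The hypotheses and Lemma \ref{lem:elements}(2) therefore give
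\begin{equation}\label{eq:lambda}
\lambda\cdot\rho={!}\odot b,\qquad (\lambda\odot\gamma)\cdot\omega={!}\odot c=(\lambda\odot\gamma)\cdot\omega_0.
\end{equation}

By Proposition \ref{prop:model}, $\beta$ is the component at $\ell$ of a discrete opfibration over $\un M$ that restricts to the identity of $\un X$. So $\top\lambda$ is invertible by Lemma \ref{lem:pushforward}, and $\tau_G=u\cdot\lambda$ for a point $u$ of $J_X\odot N$. If $k$ is the right side of $u$, then \eqref{eq:lambda} gives $\tau_G\cdot\rho=k\cdot b$.

Regard $\omega_0$ and $\omega$ as actions $G\odot M'\to L$, and let $(\tau_G,\delta,c)$ be a universal element of $\omega_0$. Then $(k\cdot b,\delta,c)$ is an element of $\sigma$. Hence $\delta=\chi\cdot\gamma$ for a cell $\chi$ with left side $k$, and
\[\tau_G\odot\delta=(u\odot\chi)\cdot(\lambda\odot\gamma).\]
By \eqref{eq:lambda}, $\omega$ and $\omega_0$ agree on this cell. So $(\tau_G,\delta,c)$ is an element of $\omega$, and $(*)$ applies.

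\emph{Step 2: a companion for the projection.} In general, let $\pi:T\to X$ be the right side of $a$. Let $(a,\epsilon,\eta_X)$ be a universal element of the action ${!}\odot\eta_X:H\odot\id_X\to J_X$, with shape $P:T\proto X$. Cells into $J_X$ are determined by their right sides, so equation \eqref{eq:element} is automatic for this action. Universality therefore says that $\epsilon:P\to\id_X$ is cartesian, with sides $(\pi,1_X)$.

Factor $\id_\pi=\iota\cdot\epsilon$, where $\iota$ has sides $(1_T,\pi)$. Then $\iota\odot\epsilon=1_P$, since both have composite $\epsilon$ with $\epsilon$. So $P$ is a companion of $\pi$. Consequently $\epsilon\odot Q:P\odot Q\to Q$ is cartesian for every loose arrow $Q$ out of $X$ \cite[Theorem 4.1]{Shu}.

\emph{Step 3: the general case.} Put $r=\epsilon\odot M$. Write $a=\eta_T\cdot\bar a$ with $\bar a:J_T\to H$, and write $\beta=\bar\beta\cdot r$ with $\bar\beta$ having left side $1_T$. Define actions
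\[\bar\rho=(\bar a\odot r)\cdot\rho,\qquad \bar\omega=(\bar a\odot r\odot M')\cdot\omega.\]
A triple $(u\cdot\eta_T,\beta',b')$ is an element of $\bar\rho$ exactly when $(u\cdot a,\beta'\cdot r,b')$ is an element of $\rho$. As $r$ is cartesian, $(\eta_T,\bar\beta,b)$ is thus universal for $\bar\rho$. Moreover $(\eta_T,\bar\beta\odot\gamma,c)$ is an element of $\bar\omega$. Step 1 gives $\bar\omega=(\bar\rho\odot M')\cdot\sigma$. In other words, $\omega$ and $\omega_0$ agree on $\bar a\odot r\odot M'$.

Finally, let $(a,\delta,c)$ be a universal element of $\omega_0$, regarded as an action of $M\odot M'$. Since $r\odot M'$ is cartesian, $\delta=\bar\delta\cdot(r\odot M')$ for some $\bar\delta$ with left side $1_T$. Then
\[a\odot\delta=(\eta_T\odot\bar\delta)\cdot(\bar a\odot r\odot M').\]
So $(a,\delta,c)$ is an element of $\omega$, and $(*)$ gives $\omega=\omega_0$.
\end{proof}

\section{Discrete opfibrations and two-dimensional limits}\label{app:twodim}

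A discrete opfibration of models lifts the points of the monads $B(\id_x)$. We show here that, when limits are two-dimensional, it also lifts the points of the loose identities $\id_{Bx}$.

\begin{lemma}[Components are representable discrete opfibrations]\label{lem:twodim}
If $\E$ has two-dimensional limits and $p:E\to B$ is a discrete opfibration of models, then each $p_x$ is a representable discrete opfibration.
\end{lemma}
\begin{proof}
Fix a stage $U$, and put $\mathcal B=\K(U,Bx)$. The points of the monad $B(\id_x)$ at stage $U$ are the morphisms of a category $\widehat{\mathcal B}$ with the same objects as $\mathcal B$. The unit of the monad gives an identity-on-objects functor $j:\mathcal B\to\widehat{\mathcal B}$. Define $j':\mathcal E\to\widehat{\mathcal E}$ in the same way from $E$.

By Definition \ref{def:twodim}(2) and the unit laws, $\K(U,\top B(\id_x))$ is the comma category $j\downarrow j$, and similarly for $E$. By Definition \ref{def:twodim}(1), the lifting property of $p_{\id_x}$ becomes an isomorphism of categories
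\[j'\downarrow j'\ \cong\ \mathcal E\times_{\mathcal B}(j\downarrow j),\]
where the pullback is taken along the domain functor. On objects, this says that $\widehat{\mathcal E}\to\widehat{\mathcal B}$ is a discrete opfibration.

Let $e$ be an object of $\mathcal E$, and let $\zeta$ be a morphism of $\mathcal B$ out of the image $d$ of $e$. Let $h$ be the unique lift of $j\zeta$ out of $e$. The pair $(1_d,\zeta)$ is a morphism $j1_d\to j\zeta$ in $j\downarrow j$. Together with $1_e$, it lifts to a unique morphism $(1_e,\zeta'):j'1_e\to h$. So $\zeta'$ is a lift of $\zeta$ out of $e$.

Any other such lift $\zeta''$ satisfies $j'\zeta''=h$. It therefore gives a morphism $(1_e,\zeta''):j'1_e\to h$ with the same image in the pullback, and so $\zeta''=\zeta'$.
\end{proof}

\end{appendices}

\end{document}
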